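\documentclass[12pt]{amsart}
\usepackage[colorlinks=true,citecolor=green,linkcolor=magenta]{hyperref}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\numberwithin{equation}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{dis}[theorem]{Discussion}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
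\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Uniform containments for ideals defining Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be an ideal of big height $c \geq 2$ in a regular ring $R$ of any characteristic, with $R/I$ Gorenstein. We show that $I^{((c-1)n+1)} \subseteq I^n$ for every $n \geq 1$. Hence the resurgence of $I$ is at most $c-1$, and the containment in Harbourne's Conjecture holds for all $n \geq c$. The constant $c-1$ is best possible for every $c$. If $c$ is odd and $2$ is invertible, or if $\dim R/I \leq c-3$, then in fact $I^{((c-1)n)} \subseteq I^n$ for every $n$.
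\end{abstract}

\maketitle

\section{Introduction}\label{section intro}

This paper strengthens the theorem of Grifo, Huneke and Mukundan \cite{GHM} on the resurgence of ideals defining Gorenstein rings. We find the optimal bound in each height, and deduce it from a containment that holds for every power of the ideal. All rings are noetherian. The {\it symbolic powers} of a proper ideal $I$ in a regular ring $R$ are the ideals $I^{(n)} = \bigcap_{P \in \Ass(R/I)} (I^nR_P \cap R)$, and the {\it big height} of $I$ is the maximum of the heights of the primes in $\Ass(R/I)$. If $I$ has big height $c$, then $I^{(cn)} \subseteq I^n$ for all $n$, by \cite{ELS,HH,MS,MurSymb}. Harbourne proposed the following improvement \cite{Primer}, originally for homogeneous ideals.

\begin{conjecture}[Harbourne]\label{harbourne}
A radical ideal $I$ of big height $c$ in a regular ring satisfies $I^{(cn-c+1)} \subseteq I^n$ for every $n \geq 1$.
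\end{conjecture}

The conjecture is false in general \cite{DST}, and in prime characteristic there are counterexamples with $n$ arbitrarily large \cite{HS}. It is true when $R/I$ is F-pure \cite{GH}. Its stable version \cite{Grifo} asks for the containment only when $n \gg 0$, and is usually approached through the following invariant.

\begin{definition}[Bocci--Harbourne \cite{BoH}]
The {\it resurgence} of $I$ is
$$\rho(I) = \sup \left\lbrace \frac{m}{n} ~\middle|~ I^{(m)} \not\subseteq I^n \right\rbrace.$$
\end{definition}

We always have $\rho(I) \leq c$. When $\rho(I) < c$, one says that $I$ has {\it expected resurgence}, and then the stable version of Conjecture \ref{harbourne} holds for $I$.

Suppose that $(R,\m)$ is a local or standard graded regular ring containing a field, that $c \geq 2$, and that $R/I$ is Gorenstein. It is shown in \cite{GHM} that $I^{(cn)} \subseteq \m I^n$ for all $n$. The main theorem there says that $\rho(I) < c$, provided that the symbolic powers of $I$ are the saturations $(I^n : \m^\infty)$ and, in characteristic $0$, that the symbolic Rees algebra is noetherian. Bisui, H\`a and Mahato \cite{BHM} have recently proved that $\rho(I) < c$ for every radical ideal of big height $c \geq 2$ in a regular ring. In both results the gap $c - \rho(I)$ depends on $I$, and so does the range of $n$ in which Harbourne's containment is obtained. For arbitrary radical ideals the gap can be as small as one likes \cite{BoH}. We show that the Gorenstein property lowers the coefficient $c$ by a full unit, with no further hypothesis on $R$ or $I$.

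\begin{theoremx}[Theorem \ref{main} and Corollary \ref{cor resurgence}]\label{thmA}
Let $I$ be an ideal of big height $c \geq 2$ in a regular ring $R$, with $R/I$ Gorenstein, and let $\m$ be a maximal ideal containing $I$. Then
$$I^{((c-1)n+1)} \subseteq \m I^n \quad \textrm{for all } n \geq 1.$$
In particular, $\rho(I) \leq c-1$, and $I^{(cn-c+1)} \subseteq I^n$ for all $n \geq c$.
\end{theoremx}

Here $R$ may have mixed characteristic and $I$ need not be radical. Containments with coefficient $c-1$ were known under strong restrictions on the singularities, namely for strongly F-regular quotients \cite{GH}. The coefficient $2$ was also available for radical Gorenstein ideals of height three: there $I^{(2)} = I^2$ by \cite{Herzog}, so that $I^{(4n)} \subseteq I^{2n}$ by \cite{HH}.

In many cases we obtain exactly the containment that holds for arbitrary ideals of big height $c-1$.

\begin{theoremx}[Theorem \ref{thm lower}]\label{thmB}
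In the setting of Theorem \ref{thmA}, we have $I^{((c-1)n)} \subseteq I^n$ if either
\begin{itemize}
\item $c$ is odd and $2$ is invertible in $R$, or
\item $\dim R/I < (c-2) \left\lfloor \frac{(c-1)n}{c} \right\rfloor$.
\end{itemize}
\end{theoremx}

The second condition holds for all $n \geq 2$ when $\dim R/I \leq c-3$, and so covers every arithmetically Gorenstein set of points in $\mathbb{P}^c$ with $c \geq 4$. Neither theorem holds with a smaller coefficient, even for reduced curves.

\begin{theoremx}[Theorem \ref{thm sharp}]\label{thmC}
For all $c \geq 3$ and $n \geq 2$, there is a radical ideal $I$ of height $c$ in a regular local ring $R$ of dimension $c+1$ such that $R/I$ is Gorenstein and
$$I^{((c-1)n-c)} \not\subseteq I^n.$$
Thus $c-1$ is the supremum of the resurgences of ideals of height $c$ defining Gorenstein rings.
\end{theoremx}

We do not determine the best additive constant. In particular, we do not know whether $I^{((c-1)n)} \subseteq I^n$ in the cases left out of Theorem \ref{thmB}, or whether Harbourne's containment always holds for Gorenstein ideals when $2 \leq n < c$.

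As in \cite{ELS}, we place multiplier-type ideals between symbolic and ordinary powers. We construct these from alterations and Matlis duality, in the manner of \cite{BST,BMP,HLS}. As in \cite[Proposition 2.2]{GHM}, the Gorenstein property enters through the last map in the resolution of $R/I$, whose entries lie in $I$. Our point is that, after a blowup, this allows the last term of the resolution to be twisted by a line bundle, and the twisted complex can be studied at the minimal primes of $I$ alone. There we compare it with the Skoda complex \cite[Section 9.6.C]{Laz}. A related comparison of complexes on a blowup is the basis of the Brian\c{c}on--Skoda theorem of \cite{MMRS}.

Section \ref{section vanishing} collects the vanishing theorems we need. Theorem \ref{thmA} is proved in Section \ref{section resurgence}, together with a version for all ideals defining Cohen--Macaulay rings. Sections \ref{section lower} and \ref{section sharp} contain the proofs of Theorems \ref{thmB} and \ref{thmC}.

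\section{Vanishing theorems}\label{section vanishing}

\begin{dis}\label{disc models}
Let $(R,\m)$ be a complete regular local ring of dimension $d \geq 1$, and fix an algebraic closure of its fraction field. By a {\it model} we mean a normal integral scheme $Y$, proper and surjective over $\Spec R$, whose function field is a finite extension of the fraction field of $R$ inside this closure. Any two models are dominated by a third. Since $R$ is excellent, normalized blowups of a model, and its normalizations in finite field extensions, are again models. For a prime $P$ of $R$, we write $Y_P = Y \times_R \Spec R_P$ and let $Z_P$ be its fiber over $P$. Note that $\dim Y_P = \hgt P$.

Let $\cC$ be a perfect complex on a model, for instance a bounded complex of vector bundles. We use the same letter for its derived pullback to any higher model, and we set
$$\HH^i(\cC) = \varinjlim_Y H^i(Y,\cC), \qquad \HH^i_P(\cC) = \varinjlim_Y H^i_{Z_P}(Y_P,\cC).$$
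Filtered colimits are exact and commute with local cohomology. Therefore these functors have the usual long exact sequences, and there is a spectral sequence
\begin{equation}\label{eq spectral}
H^a_{PR_P}\left(\HH^b(\cC)_P\right) \Longrightarrow \HH^{a+b}_P(\cC).
\end{equation}
\end{dis}

We rely on the following three results. The first extends theorems of Hochster and Huneke \cite{HHplus} and of Bhatt \cite{BhattCM}.

\begin{theorem}\label{thm cited}
\
\begin{enumerate}[a)]
\item \cite[Corollary 3.7]{BMP} Let $(T,\mathfrak{n})$ be an excellent local ring of residue characteristic $p>0$, let $X$ be an integral scheme proper over $T$, and let $\cL$ be a big and semiample line bundle on $X$. Then $H^i_{\mathfrak{n}}(R\Gamma(X^+,\cL^{-1})) = 0$ for $i < \dim X$, where $X^+$ is the absolute integral closure of $X$.
\item \cite[Theorem B]{MurVan} Let $T$ be a domain containing $\mathbb{Q}$ and having a dualizing complex, let $X \to \Spec T$ be proper and surjective with $X$ regular and integral, and let $\cL$ be a line bundle that is big and semiample over $T$. Then $H^i(X,\omega_X \otimes \cL) = 0$ for $i>0$.
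\item \cite[Theorem 1.2]{BhattDS} If $T$ is a regular ring and $X \to \Spec T$ is proper and surjective, then $T \to R\Gamma(X,\cO_X)$ splits in the derived category of $T$.
\end{enumerate}
\end{theorem}

The first two parts combine into a statement that does not mention the characteristic.

\begin{proposition}\label{prop vanishing}
Let $\cL$ be a globally generated line bundle on a model, and let $P$ be a prime of $R$. Then $\HH^i_P(\cL^{-1}) = 0$ for all $i \neq \hgt P$.
\end{proposition}

\begin{proof}
For $i > \hgt P$ this is Grothendieck's vanishing theorem. Let $i < \hgt P$, and take a class in $H^i_{Z_P}(Y_P,\cL^{-1})$ for some model $Y$. Since $Y_P \to \Spec R_P$ is generically finite, every line bundle on $Y_P$ is big over $R_P$.

If $R_P$ has positive residue characteristic, the class dies on a finite normal cover of $Y_P$ by Theorem \ref{thm cited} a). That cover is a localization of the normalization of $Y$ in the same function field.

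If $R_P$ contains $\mathbb{Q}$, some blowup of $Y_P$ is regular \cite{Temkin}. Blowing up the closure of its center in $Y$ and normalizing, we may assume that $Y_P$ is regular. By Grothendieck duality and local duality, $H^i_{Z_P}(Y_P,\cL^{-1})$ is then the Matlis dual of $H^{\hgt P - i}(Y_P,\omega_{Y_P} \otimes \cL)$, which is zero by Theorem \ref{thm cited} b).
\end{proof}

Let $E = H^d_\m(R)$, the injective hull of the residue field. For a perfect complex $\cC$ on a model, with dual $\cC^\vee$, define
$$W^j(\cC) = \Hom_R\left(\HH^{d-j}_\m(\cC^\vee),E\right).$$
These are covariant $R$-linear functors on the derived category of perfect complexes of any model. They are unchanged by passing to a higher model, they take exact triangles to long exact sequences, and $W^j(\cC[1]) = W^{j+1}(\cC)$. They stand in for the groups $H^j(Y,\omega_Y \otimes \cC)$ on a resolution of singularities.

\begin{lemma}\label{lemma W}
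The functors $W^j$ have the following properties.
\begin{enumerate}[a)]
\item If $\cL$ is a globally generated line bundle, then $W^j(\cL) = 0$ for $j \neq 0$.
\item If $\cL$ is any line bundle, then $W^j(\cL) = 0$ for $j \geq d$.
\item If each term of the complex $\cC = (\cC_r \to \cdots \to \cC_1 \to \cC_0)$ is a direct sum of globally generated line bundles, with $\cC_0$ in degree $0$, then the sequence
$$W^0(\cC_1) \longrightarrow W^0(\cC_0) \longrightarrow W^0(\cC) \longrightarrow 0$$
is exact.
\item There is a surjective $R$-linear map $\tr \colon W^0(\cO) \to R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part a) is Proposition \ref{prop vanishing} with $P = \m$, and c) follows from a) by the hypercohomology spectral sequence. Part b) holds because a line bundle on an integral model has no nonzero sections supported on the closed fiber. By Theorem \ref{thm cited} c), the natural map $E \to H^d_{Z_\m}(Y,\cO_Y)$ is injective for every model $Y$, and so $E \to \HH^d_\m(\cO)$ is injective. Its Matlis dual is the map in d), since $\Hom_R(E,E) = R$.
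\end{proof}

\section{Resurgence of ideals defining Gorenstein rings}\label{section resurgence}

\begin{dis}\label{disc setup}
Let $(R,\m)$ be a complete regular local ring of dimension $d$, and let $I$ be an ideal of height $c$, where $2 \leq c < d$, such that $R/I$ is Cohen--Macaulay. Fix $m \geq 1$ and nonzero generators $g_1,\ldots,g_r$ of $I^{(m)}$. Adjoin an $m$th root of each $g_i$ to $R$, let $Y$ be the normalized blowup of the ideal generated by these roots, and let $L \subseteq \cO_Y$ be the extension of that ideal. Then $L$ is a globally generated invertible ideal sheaf, and it has the following properties, which persist on higher models.
\begin{enumerate}[a)]
\item $L^m = I^{(m)}\cO_Y$.
\item $I\cO_Y \subseteq L$. In particular, $L$ is the unit ideal on $Y_P$ if $P \not\supseteq I$.
\item If $P$ is a minimal prime of $I$, there are $x_1,\ldots,x_c \in I_P$ that generate $L$ on $Y_P$.
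\end{enumerate}
Indeed, $L$ is locally generated by one of the chosen roots, which gives a). If $x \in I$, then $x^m$ is a section of $L^m$, so $x$ is a section of $L$ by normality. This gives b). In c), the equality $I^{(m)}R_P = I^mR_P$ says that $(I\cO_Y)^m = L^m$ on $Y_P$, and together with b) this forces $I\cO_Y = L$ on $Y_P$. The residue field of $R_P$ is infinite because $P \neq \m$, so $I_P$ has a reduction generated by $c$ elements. These generate $L$ on $Y_P$, as $L$ is invertible.

For each integer $t \geq 0$, define an ideal of $R$ by
$$\cJ_t = \operatorname{image}\left( W^0(L^t) \longrightarrow W^0(\cO) \xrightarrow{\ \tr\ } R \right).$$
These ideals decrease with $t$, and $\cJ_0 = R$ by Lemma \ref{lemma W} d). Multiplication by an element of $I^{(m)}$ maps $L^t$ into $L^{m+t}$, and therefore
\begin{equation}\label{eq symbolic}
I^{(m)} \cJ_t \subseteq \cJ_{m+t}.
\end{equation}
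\end{dis}

All of our containments come from the case $\varepsilon = 1$ of the next proposition, together with the more familiar case $\varepsilon = 0$.

\begin{proposition}\label{prop key}
In the setting of Discussion \ref{disc setup}, let $N$ be a finitely generated $R$-module with $IN = 0$, having a resolution by finite free modules
$$F \colon \quad 0 \longrightarrow F_c \xrightarrow{\ \phi_c\ } F_{c-1} \longrightarrow \cdots \longrightarrow F_1 \xrightarrow{\ \phi_1\ } F_0.$$
Let $\varepsilon \in \{0,1\}$. If $\varepsilon = 1$, assume that the entries of $\phi_c$ lie in $I$. Then the maps $\phi_i$ define a complex
$$\cF \colon \quad 0 \longrightarrow F_c \otimes L^{-\varepsilon} \longrightarrow F_{c-1} \otimes \cO \longrightarrow \cdots \longrightarrow F_1 \otimes \cO \longrightarrow F_0 \otimes \cO,$$
and the map $F_0 \otimes L^{c-\varepsilon} \to \cF$ induced by $L^{c-\varepsilon} \subseteq \cO$ is zero in the derived category of some model.
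\end{proposition}

\begin{proof}
The complex is well defined since $I \cdot L^{-1} \subseteq \cO$. Set $\cG = \cF \otimes L^{\varepsilon-c}$. Each $e \in F_0$ is a section of $\cG_0 = F_0 \otimes L^{\varepsilon - c}$, and so defines a class $[e] \in \HH^0(\cG)$. Since $F_0$ is finitely generated, it suffices to prove that each $[e]$ is zero.

We first reduce to the minimal primes of $I$, arguing as in the acyclicity lemma of \cite{PS}. The terms of $\cG$ lie in cohomological degrees $-c,\ldots,0$, and are direct sums of copies of $L^{-c}$ and $L^{\varepsilon-c}$. By Proposition \ref{prop vanishing},
\begin{equation}\label{eq depth}
\HH^i_P(\cG) = 0 \quad \textrm{whenever } i < \hgt P - c.
\end{equation}
If $P \not\supseteq I$, then $F_P$ is split exact and $L = \cO$ on $Y_P$, so $\HH^i(\cG)_P = 0$ for all $i$. We may assume that $\HH^0(\cG) \neq 0$. Let $i \leq 0$ be the least integer with $\HH^i(\cG) \neq 0$, and let $P$ be any associated prime of $\HH^i(\cG)$. Then $P \supseteq I$, and \eqref{eq spectral} gives
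$$\HH^i_P(\cG) = H^0_{PR_P}\left(\HH^i(\cG)_P\right) \neq 0.$$
By \eqref{eq depth}, $i \geq \hgt P - c \geq 0$. Hence $i=0$, and every associated prime of $\HH^0(\cG)$ is a minimal prime of $I$. So it is enough to show that $[e]$ vanishes after localizing at each minimal prime $P$ of $I$.

Choose $x_1,\ldots,x_c \in I_P$ generating $L$ on $Y_P$, and let $K$ be their Koszul complex over $R_P$. The $x_j$ annihilate $N_P$, so there is a map of complexes $\alpha \colon K \to F_P$ with $\alpha_0(1) = e$. On $Y_P$, the Koszul differentials define a complex
$$\cK \colon \quad 0 \longrightarrow K_c \otimes L^{-c} \longrightarrow K_{c-1} \otimes L^{1-c} \longrightarrow \cdots \longrightarrow K_1 \otimes L^{-1} \longrightarrow \cO \longrightarrow 0,$$
which is exact because the $x_j$ generate $L$. For $i \leq c-1$ we have $L^{-i} \subseteq L^{\varepsilon-c}$, so $\alpha_i$ maps $\cK_i$ into $\cG_i = F_i \otimes L^{\varepsilon-c}$. Moreover, $\alpha_c$ maps $\cK_c$ into $\cG_c = F_c \otimes L^{-c}$. These maps commute with the differentials, as one sees over the function field. Thus $e \colon \cO \to \cG$ factors on $Y_P$ through the exact complex $\cK$, and its class in $H^0(Y_P,\cG)$ is zero.
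\end{proof}

For a Cohen--Macaulay quotient $R/I$ of a regular local ring, let $\omega = \Ext^c_R(R/I,R)$ be its canonical module. Let $\ft \subseteq R$ be the preimage of the {\it trace} of $\omega$, which is the sum of the images of all maps $\omega \to R/I$. If $R/I$ is Gorenstein, then $\ft = R$.

\begin{theorem}\label{thm skoda}
In the setting of Discussion \ref{disc setup},
\begin{enumerate}[a)]
\item $\cJ_{t+c} \subseteq I \cJ_t$ for all $t \geq 0$, and
\item $\ft \, \cJ_{t+c-1} \subseteq I \cJ_t$ for all $t \geq 1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N$, $F$ and $\varepsilon$ be as in Proposition \ref{prop key}, and let $t \geq \varepsilon$. Tensoring the zero map of that proposition with $L^t$, we see that
$$F_0 \otimes W^0(L^{t+c-\varepsilon}) \longrightarrow W^0(\cF \otimes L^t)$$
is zero. The terms of $\cF \otimes L^t$ are sums of copies of the globally generated line bundles $L^{t-\varepsilon}$ and $L^t$. Since $c \geq 2$, its term in homological degree one is $F_1 \otimes L^t$. By Lemma \ref{lemma W} c), the image of $F_0 \otimes W^0(L^{t+c-\varepsilon})$ in $F_0 \otimes W^0(L^t)$ is contained in the image of $\phi_1 \otimes 1$. Mapping $W^0(L^t)$ onto $\cJ_t$, we obtain
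\begin{equation}\label{eq skoda}
\cJ_{t+c-\varepsilon} \, F_0 \subseteq \cJ_t \, \phi_1(F_1).
\end{equation}

For a), take $\varepsilon = 0$ and let $F$ be the minimal free resolution of $R/I$.

For b), let $F$ be the dual of that resolution. It resolves $\omega$, and the entries of its last map are the generators of $I$, so we may take $\varepsilon = 1$. Any map $\omega \to R/I$ lifts to a map $\psi \colon F_0 \to R$ with $\psi(\phi_1(F_1)) \subseteq I$, and $\ft$ is the sum of the images of all such lifts. Applying $\psi$ to \eqref{eq skoda} gives $\psi(F_0)\cJ_{t+c-1} \subseteq I\cJ_t$.
\end{proof}

\begin{dis}\label{disc reduction}
Let $I$ be an ideal of big height $c$ in any regular ring $R$, with $R/I$ Cohen--Macaulay. A containment of ideals can be tested in the completions $R'$ of $R$ at its maximal ideals, and for our containments only those maximal ideals containing $I$ matter. By going down, the minimal primes of $IR'$ contract to minimal primes of $I$. Hence $I^{(m)}R' \subseteq (IR')^{(m)}$, and the unmixed ideal $IR'$ has height at most $c$. The ring $R'/IR'$ is Cohen--Macaulay, has dimension at most $\dim R/I$, and is Gorenstein if $R/I$ is.

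If $IR'$ has height at most one, it is principal. In that case, and also when $IR'$ is primary to the maximal ideal, its symbolic and ordinary powers agree. In all other cases $IR'$ is as in Discussion \ref{disc setup}.
\end{dis}

We can now prove the main theorem. The device that produces the factor $\m$ is due to Takagi and Yoshida \cite{TY}.

\begin{theorem}\label{main}
Let $I$ be an ideal of big height $c \geq 2$ in a regular ring $R$, with $R/I$ Gorenstein. Then $I^{((c-1)n+1)} \subseteq \m I^n$ for all $n \geq 1$ and all maximal ideals $\m \supseteq I$.
\end{theorem}

\begin{proof}
Set $m = (c-1)n+1$. It suffices to prove that $I^{(m)}R' \subseteq \m' I^nR'$ for each completion $(R',\m')$ at a maximal ideal containing $I$. Since $m \geq n+1$, this is clear if the symbolic and ordinary powers of $IR'$ agree, and the assertion only becomes stronger if $c$ is replaced by the height of $IR'$. By Discussion \ref{disc reduction}, we may therefore work in the setting of Discussion \ref{disc setup}.

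We have $\cJ_0 = R$, and $\cJ_c \subseteq I$ by Theorem \ref{thm skoda} a). So there is a least $s \geq 1$ with $\cJ_s \subseteq \m$. Then $\cJ_{s-1} = R$, and \eqref{eq symbolic} gives
$$I^{(m)} \subseteq \cJ_{m+s-1} = \cJ_{(c-1)n+s}.$$
Since $\ft = R$ and $s \geq 1$, we may apply Theorem \ref{thm skoda} b) $n$ times, and we get
\[ \cJ_{(c-1)n+s} \subseteq I^n \cJ_s \subseteq \m I^n. \qedhere \]
\end{proof}

\begin{corollary}\label{cor resurgence}
Under the hypotheses of Theorem \ref{main}, $\rho(I) \leq c-1$, and $I^{(cn-c+1)} \subseteq I^n$ for all $n \geq c$.
\end{corollary}

\begin{proof}
If $I^{(m)} \not\subseteq I^n$, then $m \leq (c-1)n$. If $n \geq c$, then $cn-c+1 \geq (c-1)n+1$.
\end{proof}

Without the Gorenstein hypothesis, each unit saved in the symbolic exponent costs one factor of the trace ideal.

\begin{theorem}\label{thm CM}
Let $I$ be an ideal of height $c \geq 2$ in a regular local ring $R$, with $R/I$ Cohen--Macaulay. Then
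$$\ft^j \, I^{(cn-j)} \subseteq I^n \quad \textrm{for all } 0 \leq j \leq n-1.$$
\end{theorem}

\begin{proof}
Completion preserves the height of $I$, and it extends $\ft$ into the corresponding ideal of the completion. As $cn-j \geq n$, Discussion \ref{disc reduction} lets us work in the setting of Discussion \ref{disc setup}, with $m = cn-j = (c-1)j + c(n-j)$. By \eqref{eq symbolic}, followed by $j$ applications of Theorem \ref{thm skoda} b) and $n-j$ applications of Theorem \ref{thm skoda} a),
\[ \ft^j I^{(m)} \subseteq \ft^j \cJ_m \subseteq I^j \cJ_{c(n-j)} \subseteq I^n. \qedhere \]
\end{proof}

\begin{remark}
For $n \geq c$ we may take $j = c-1$ in Theorem \ref{thm CM}. Thus the single ideal $\ft^{c-1}$ multiplies $I^{(cn-c+1)}$ into $I^n$ for all $n \geq c$.
\end{remark}

\section{Lowering the exponent by one}\label{section lower}

The inclusion $\cJ_{t+c-1} \subseteq I\cJ_t$ fails for $t=0$, already when $I$ is a complete intersection. This is the reason for the summand $1$ in Theorem \ref{main}. To remove it, we treat several factors of $I$ at once, by taking tensor powers in Proposition \ref{prop key}.

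\begin{dis}\label{disc tensor}
In the setting of Discussion \ref{disc setup}, suppose that $R/I$ is Gorenstein and $c \geq 3$. Let $F$ be the minimal free resolution of $R/I$. Then $F_0 = F_c = R$, and the entries of $\phi_c$ lie in $I$. Consider the complex
$$\cI \colon \quad 0 \longrightarrow L^{-1} \longrightarrow F_{c-1} \otimes \cO \longrightarrow \cdots \longrightarrow F_1 \otimes \cO,$$
with $F_1 \otimes \cO$ in degree $0$. The map $\phi_1$ defines $\pi \colon \cI \to \cO$, whose cone is the complex $\cF$ of Proposition \ref{prop key} with $\varepsilon = 1$. By that proposition, in the derived category of some model there is a map
$$\sigma \colon L^{c-1} \longrightarrow \cI$$
such that $\pi\sigma$ is the inclusion $L^{c-1} \subseteq \cO$. Let $\cP \subseteq \cI$ be the subcomplex obtained by omitting $L^{-1}$. We have an exact sequence
$$0 \longrightarrow \cP \longrightarrow \cI \xrightarrow{\ q\ } \cQ \longrightarrow 0, \qquad \cQ = L^{-1}[c-1].$$
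\end{dis}

\begin{lemma}\label{lemma lift}
In the setting of Discussion \ref{disc tensor}, suppose that the image of
$$\sigma^{\otimes n} \colon W^0(L^{(c-1)n}) \longrightarrow W^0(\cI^{\otimes n})$$
is contained in the image of $W^0(\cP^{\otimes n})$. Then $\cJ_{(c-1)n} \subseteq I^n$.
\end{lemma}

\begin{proof}
Since $\pi^{\otimes n}\sigma^{\otimes n}$ is the inclusion of $L^{(c-1)n}$ in $\cO$, the ideal $\cJ_{(c-1)n}$ lies in the image of $W^0(\cP^{\otimes n})$ under $\tr \circ \pi^{\otimes n}$. By Lemma \ref{lemma W} c), $W^0(\cP^{\otimes n})$ is a quotient of $F_1^{\otimes n} \otimes W^0(\cO)$. On this module our map is $\phi_1^{\otimes n} \otimes \tr$, and its image is $I^n$.
\end{proof}

\begin{proposition}\label{prop odd}
In the setting of Discussion \ref{disc tensor}, suppose that $c$ is odd and $2$ is invertible in $R$. Then $\cJ_{(c-1)n} \subseteq I^n$ for all $n \geq 2$.
\end{proposition}

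\begin{proof}
Theorem \ref{thm skoda} b) gives $\cJ_{(c-1)n} \subseteq I^{n-2}\cJ_{2c-2}$, so we may assume that $n=2$.

Let $\tau$ be the involution of $\cI \otimes \cI$ that interchanges the factors, with the usual signs, and let $\cS$ be the subcomplex of $\tau$-invariants. It is a direct summand, with projection $(1+\tau)/2$. Interchanging the factors is the identity on the tensor square of a line bundle, so $\tau \circ (\sigma \otimes \sigma) = \sigma \otimes \sigma$. Hence $\sigma \otimes \sigma$ factors through a map $L^{2c-2} \to \cS$.

The complex $\cQ$ is a line bundle placed in an even degree, so $\tau$ also acts as the identity on $\cQ \otimes \cQ$. Writing $\cI = \cP \oplus \cQ$ as graded sheaves, we see that $q \otimes 1$ is surjective on $\cS$, and that there is an exact sequence of complexes
$$0 \longrightarrow (\cP \otimes \cP)^\tau \longrightarrow \cS \xrightarrow{\ q \otimes 1\ } \cQ \otimes \cI \longrightarrow 0.$$
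The composite $L^{2c-2} \to \cS \to \cQ \otimes \cI$ is $q\sigma \otimes \sigma$, and this factors through
$$\cQ \otimes L^{c-1} = L^{c-2}[c-1].$$
But $W^0(L^{c-2}[c-1]) = W^{c-1}(L^{c-2}) = 0$ by Lemma \ref{lemma W} a). Thus the image of $W^0(L^{2c-2})$ in $W^0(\cS)$ comes from $W^0((\cP \otimes \cP)^\tau)$, and Lemma \ref{lemma lift} applies.
\end{proof}

\begin{proposition}\label{prop dimension}
In the setting of Discussion \ref{disc tensor}, suppose that $\dim R/I < (c-2)\lfloor (c-1)n/c \rfloor$. Then $\cJ_{(c-1)n} \subseteq I^n$.
\end{proposition}

\begin{proof}
Complete $q\sigma$ to an exact triangle
$$\cA \xrightarrow{\ a\ } L^{c-1} \xrightarrow{\ q\sigma\ } \cQ \longrightarrow \cA[1].$$
Since $q\sigma a = 0$, the map $\sigma a$ factors through $\cP$, and so $\sigma^{\otimes n} a^{\otimes n}$ factors through $\cP^{\otimes n}$. By Lemma \ref{lemma lift}, it is enough to show that $W^0(a^{\otimes n})$ is surjective. For this it suffices that $W^0$ vanish on the cone of $a^{\otimes n}$.

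Applying $a$ to one factor at a time, we see that this cone is an iterated extension of the complexes $\cA^{\otimes i} \otimes \cQ \otimes L^{(c-1)(n-1-i)}$ for $0 \leq i \leq n-1$. In turn, $\cA$ is an extension of $L^{c-1}$ by $L^{-1}[c-2]$. So the cone is an iterated extension of complexes of the form
$$L^{(c-1)n-cj}[j(c-2)+1], \qquad 1 \leq j \leq n,$$
and we need $W^{j(c-2)+1}(L^{(c-1)n-cj}) = 0$ for each such $j$. If $cj \leq (c-1)n$, this is Lemma \ref{lemma W} a). Otherwise $j \geq \lfloor (c-1)n/c \rfloor + 1$, so
$$j(c-2)+1 \geq (c-2)\left\lfloor \frac{(c-1)n}{c} \right\rfloor + c-1 \geq \dim R/I + c = d,$$
and Lemma \ref{lemma W} b) applies.
\end{proof}

\begin{theorem}\label{thm lower}
Let $I$ be an ideal of big height $c \geq 2$ in a regular ring $R$, with $R/I$ Gorenstein, and let $n \geq 1$. Suppose that either
\begin{enumerate}[a)]
\item $c$ is odd and $2$ is invertible in $R$, or
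\item $\dim R/I < (c-2)\lfloor (c-1)n/c \rfloor$.
\end{enumerate}
Then $I^{((c-1)n)} \subseteq I^n$.
\end{theorem}

\begin{proof}
Either hypothesis forces $c \geq 3$, and the case $n=1$ is trivial. Pass to a completion as in Discussion \ref{disc reduction}. We are done if symbolic and ordinary powers agree there. If the height drops to $c'$ with $2 \leq c' < c$, then $(c-1)n \geq (c'-1)n+1$, and we are done by Theorem \ref{main}. In the remaining case we are in the setting of Discussion \ref{disc tensor}, with $m = (c-1)n$. Then $I^{(m)} \subseteq \cJ_m$ by \eqref{eq symbolic}, and $\cJ_m \subseteq I^n$ by Proposition \ref{prop odd} or Proposition \ref{prop dimension}.
\end{proof}

\begin{remark}
For $n = c-1$ we have $(c-1)n = cn-c+1$. So Harbourne's containment also holds for $n = c-1$ under hypothesis a), or if $\dim R/I < (c-2)^2$.
\end{remark}

\section{Sharpness}\label{section sharp}

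Our examples are degenerations of complete intersections. Their equations are in the classical {\it rolling factors} format for divisors on scrolls; see \cite{Stevens}.

\begin{lemma}\label{lemma rolling}
Let $R$ be a regular local ring containing a field $k$, let $h \geq 2$, and let $x_i, a_i, g_i \in R$ for $0 \leq i \leq h$. Let $I$ be generated by the $2 \times 2$ minors of
$$\begin{pmatrix} x_0 & x_1 & \cdots & x_h \\ a_0 & a_1 & \cdots & a_h \end{pmatrix}$$
and by the elements $f_j = \sum_{i=0}^h g_i x_i^{h-1-j} a_i^j$ for $0 \leq j \leq h-1$. If $I$ is a proper ideal of height at least $h+1$, then $I$ has height $h+1$ and $R/I$ is Gorenstein.
\end{lemma}

\begin{proof}
Consider first the generic case, in which the $x_i,a_i,g_i$ are the variables of a polynomial ring over $k$. The minors define a Cohen--Macaulay domain $B$ of codimension $h$, with canonical module $(x_0,a_0)^{h-1}$ \cite[Theorem 7.3.6]{BrunsHerzog}. In the fraction field of $B$ we have $f_j = (a_0/x_0)^j f_0$, and $f_0 \neq 0$. Hence
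$$(f_0,\ldots,f_{h-1})B = f_0 \, x_0^{1-h} (x_0,a_0)^{h-1}$$
is a proper ideal isomorphic to the canonical module. By \cite[Proposition 3.3.18]{BrunsHerzog}, it has height one and defines a Gorenstein ring. So the generic quotient has a graded free resolution of length $h+1$ whose last term has rank one. By generic perfection \cite[Theorem 3.5]{BrunsVetter}, this resolution specializes to a resolution of $R/I$ whenever $I$ is a proper ideal of grade at least $h+1$. The lemma follows.
\end{proof}

\begin{theorem}\label{thm sharp}
Let $k$ be an infinite field, and let $c \geq 3$ and $n \geq 2$. Let $R$ be the localization at the origin of a polynomial ring in $c+1$ variables over $k$. There is a radical ideal $I \subseteq R$ of height $c$ such that $R/I$ is Gorenstein and $I^{((c-1)n-c)} \not\subseteq I^n$.
\end{theorem}

\begin{proof}
Set $h = c-1$ and $m = hn-h-1 \geq 1$, and call the variables $s,x_1,\ldots,x_h,z$. Choose an integer $e \geq \max\{m,h\}$ that is invertible in $k$. Choose $\gamma_1,\ldots,\gamma_h \in k$ such that $\gamma_T = \sum_{i \in T}\gamma_i$ is nonzero for every nonempty subset $T$. Let $N$ be a positive integer, to be specified later, and let $I$ be generated by the $2 \times 2$ minors of
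$$\begin{pmatrix} s & x_1 & \cdots & x_h \\ z^e & x_1^{e+1} & \cdots & x_h^{e+1} \end{pmatrix}$$
and by
$$f_j = s^{h-1-j} z^{ej}(z^e - s^N) + \sum_{i=1}^h \gamma_i x_i^{e(j+1)}, \qquad 0 \leq j \leq h-1.$$
This is the ideal of Lemma \ref{lemma rolling} with $g_0 = z^e - s^N$ and $g_i = \gamma_i x_i^{e-h+1}$ for $i \geq 1$.

We first check that $R/I$ is Gorenstein. At a common zero of $s$ and the generators of $I$, the minors force all the nonzero $x_i^e$ to be equal. Then $f_0 = 0$ forces all the $x_i$ to vanish, by the choice of the $\gamma_i$, and $f_{h-1} = 0$ gives $z = 0$. So $I + (s)$ is primary to the maximal ideal. By Lemma \ref{lemma rolling}, $R/I$ is Gorenstein of dimension one, and $s$ is a nonzerodivisor on it.

Next we show that $I$ is radical. Let $K = k(s)$. An associated prime $P$ of $I$ does not contain $s$, so it contains no nonzero element of $k[s]$. Thus $R_P$ is a localization of $K[x,z]$. As $s$ is invertible there, $I_P$ is generated by
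$$u_i = x_i(z^e - s x_i^e) \quad (1 \leq i \leq h) \qquad \textrm{and} \qquad u_c = f_0.$$
The common zeros of $u_1,\ldots,u_c$ over $\overline{K}$ at which $x_i \neq 0$ exactly for $i \in T$ are given by
$$x_i^e = z^e/s \quad (i \in T), \qquad (s^{h-1} + \gamma_T/s)\, z^e = s^{N+h-1}.$$
There are $e^{|T|+1}$ of them, which gives $e(e+1)^h$ distinct zeros in all. The top degree forms of the $u_i$ in the variables $x,z$ are
$$\bar{u}_i = u_i \quad (1 \leq i \leq h) \qquad \textrm{and} \qquad \bar{u}_c = u_c + s^{N+h-1} = s^{h-1}z^e + \sum_{i=1}^h \gamma_i x_i^e.$$
The same computation shows that their only common zero is the origin, so they form a regular sequence. Hence $K[x,z]/(u_1,\ldots,u_c)$ has length $e(e+1)^h$, and is therefore reduced. It follows that $I$ is radical.

It remains to produce an element of $I^{(m)}$ outside $I^n$. The socle degree of $K[x,z]/(\bar{u})$ is $ce-1$, so $K[x,z]$ is generated as a module over $K[\bar{u}_1,\ldots,\bar{u}_c]$ by forms of degree at most $ce-1$. Each $\bar{u}_i$ has degree at most $e+1$. Therefore $(\bar{u})^m$ contains every form of degree
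$$D = ce + (m-1)(e+1) = (hn-1)e + m-1.$$
Write $z^D = \sum_{|\mu| = m} b_\mu \bar{u}^\mu$ with $b_\mu \in K[x,z]$. This expression does not involve $N$, and we now choose $N$ so large that $s^N b_\mu \in sR$ for all $\mu$. Set
$$f = \sum_{|\mu| = m} b_\mu u^\mu.$$
Each $u^\mu - \bar{u}^\mu$ lies in $s^NR$, so $f \in z^D + sR$. In particular $f \in R$. Moreover, $f \in I^mR_P$ for every associated prime $P$ of $I$, so $f \in I^{(m)}$.

Finally, work modulo $(s,x_1,\ldots,x_h)$. The image of $I$ is $(z^{eh})$, and the image of $f$ is $z^D$. Since $e \geq m$, we have $D < ehn$, and so $f \notin I^n$.
\end{proof}

\begin{corollary}
For each $c \geq 2$, the supremum of $\rho(I)$ over all ideals $I$ of big height $c$ in regular rings $R$ with $R/I$ Gorenstein is $c-1$. The supremum is the same if we allow only radical ideals in regular local rings with $\dim R/I = 1$.
\end{corollary}

\begin{proof}
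The upper bound is Corollary \ref{cor resurgence}. For $c \geq 3$, the ideal in Theorem \ref{thm sharp} has resurgence at least $c-1-c/n$, and $n$ is arbitrary. For $c=2$, an ideal generated by two members of a regular system of parameters has resurgence $1$.
\end{proof}

\end{document}
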